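\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\journal{Physics Letters B}

\begin{document}

\begin{frontmatter}

\title{High energy neutrino absorption by real and virtual $W$ production
in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The absorption of a high-energy neutrino in a constant magnetic field is
calculated with the finite width of the $W$ boson and the lepton mass taken
into account, for any ratio of the field to its critical value $B_e$. At
leading power, the probability factorizes into a vacuum neutrino--lepton cross
section and a universal function given by a single integral. The known weak-
and strong-field widths of the decay $\nu\to e^-W^+$ are limits of the
resonance term. Below the resonance, their exponential suppression is replaced
by a power law. Total probabilities of leptonic channels are obtained,
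including the constant under the logarithm. For $B=10B_e$, the energy cutoff is
lowered from $6\times10^{14}$~eV to about $2\times10^{13}$~eV or less.
\end{abstract}

\begin{keyword}
neutrino decay \sep $W$ boson width \sep magnetar \sep energy cutoff
\PACS 13.15.+g \sep 14.70.Fm \sep 95.30.Cq \sep 97.60.Jd
\end{keyword}

\end{frontmatter}

\section{Introduction}

Since cosmic neutrinos of PeV energies were detected~\cite{IceCube}, their
escape from the sources has become a practical question. The proposed sources
include magnetars~\cite{Zhang}, whose fields exceed
$B_e=m_e^2/e\simeq4.4\times10^{13}$~G. Such a field opens the channel
$\nu\to\ell^-W^+$ and can therefore cut the neutrino spectrum from above.

For a stable $W$ boson, the width $w$ is determined by the self-energy operator
of the massless neutrino with momentum $p=(E,{\bf p})$:
\begin{equation}
w=\frac1E\,{\rm Im}\,{\cal M},\qquad
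{\cal M}=-{\rm Tr}\,[\Sigma(p)\,(p\gamma)P_L].
\label{eq:def}
\end{equation}
Our notation is close to that of Ref.~\cite{KMS}. The field points along the
3-axis, $\beta=eB$, $\varphi_{\mu\nu}=F_{\mu\nu}/B$, and $\tilde\varphi$ is the
dual tensor. Scalar products are split as $(pq)=(pq)_\|-(pq)_\perp$, with
$(pq)_\perp=p_1q_1+p_2q_2$, and $p_\perp=E\sin\theta$. The chiral projectors are
$P_{L,R}$, the lepton mass is $m$, and the $W$ mass and width are $M$ and
$\Gamma$.

The results available in the literature fall into four groups.
\begin{itemize}
\item[i)] The crossed-field approximation~\cite{Borisov,EL,KM07}. For
$\beta\ll m^2$ and $\beta p_\perp\ll M^3$ it gives
\begin{equation}
w=w_\infty\Bigl(1+\frac{\sqrt3}{\xi}\Bigr){\rm e}^{-\sqrt3/\xi},\quad
w_\infty=\frac{\sqrt2\,G_{\rm F}(\beta p_\perp)^2}{3\pi M^2E},\quad
\xi=\frac{\beta p_\perp}{mM^2}.
\label{eq:EL}
\end{equation}
\item[ii)] The strong field, $p_\perp^2\gg M^2\gg\beta\gg m^2$. Setting $m=0$,
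Kuznetsov, Mikheev and Serghienko~\cite{KMS} found
\begin{equation}
w=\frac{G_{\rm F}\beta^{3/2}p_\perp}{\pi\sqrt{2\pi}\,E}\,\Phi(\eta),\qquad
\eta=\frac{4\beta p_\perp^2}{M^4}\ll\frac{M^2}{\beta},
\label{eq:KMS}
\end{equation}
where $\Phi$ is a single integral and $\Phi\simeq{\rm e}^{-1/\eta}$ at small
$\eta$. From it they deduced a cutoff near $6\times10^{14}$~eV for $B=10B_e$.
\item[iii)] Other field strengths. Satunin~\cite{Satunin} obtained the
suppression exponent in a scalar model. Kuznetsov, Okrugin and
Shitova~\cite{KOS} wrote the width as an exact sum over Landau levels, which is
suited to superstrong fields.
\item[iv)] The process $\nu\to\nu e^-e^+$ in the local four-fermion theory. It
was calculated level by level in Refs.~\cite{DRT,KRS}. In the crossed field, at
$\beta p_\perp\gg m^3$, its probability is~\cite{KM97,KMR}
\begin{equation}
w=\frac{G_{\rm F}^2(g_V^2+g_A^2)(\beta p_\perp)^2}{27\pi^3E}
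\left(\ln\frac{\beta p_\perp}{m^3}-\frac12\ln3-\gamma_{\rm E}
-\frac{29}{24}\right),
\label{eq:KM}
\end{equation}
where $g_V=\frac12+2\sin^2\theta_W$ and $g_A=\frac12$ for $\nu_e$, and
$\gamma_{\rm E}$ is the Euler constant.
\end{itemize}

In all these calculations the $W$ boson is either stable or infinitely heavy.
Erdas and Lissia~\cite{EL} compared the two descriptions in a weak field and
noted that (\ref{eq:KM}) dominates below the effective $W$ threshold. We know
of no formula that joins them. One is needed for magnetars, because the cutoff
of Ref.~\cite{KMS} lies in the exponential tail of (\ref{eq:KMS}), where
neither $\Gamma$ nor $m$ turns out to be negligible.

Here we obtain such a formula in the region
\begin{equation}
m^3,\ \beta^{3/2}\ \ll\ \beta p_\perp\ \ll\ M^3,
\label{eq:region}
\end{equation}
with no restriction on $\beta/m^2$ or $\eta$. Sections~\ref{sec:prop}
and~\ref{sec:stable} treat the stable $W$ boson, and the high-energy limit is
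justified there by explicit bounds. Sections~\ref{sec:virtual}
and~\ref{sec:total} include its decay by a leading-power expansion, with the
omitted terms estimated by power counting. Radiative corrections other than the
$W$ width are neglected throughout.

\section{Propagators and the forward amplitude in a magnetic field}
\label{sec:prop}

Let $a$ and $b$ be the proper times of the lepton and the boson, multiplied by
${\rm i}\beta$. In the Feynman gauge, the translation-invariant parts of the
lepton, $W$ and charged-scalar propagators are~\cite{Schwinger,EF}
\begin{align}
S(q)&=\int\frac{{\rm d}a\;{\rm e}^{-\Omega(a,m)}}{{\rm i}\beta\cosh a}
\left\{[(q\gamma)_\|+m]\,{\rm e}^{\sigma_3a}
-\frac{(q\gamma)_\perp}{\cosh a}\right\},\label{eq:S}\\
G_{\mu\nu}(q)&=-\int\frac{{\rm d}b\;{\rm e}^{-\Omega(b,M)}}{{\rm i}\beta\cosh b}
\,\Pi_{\mu\nu},\qquad
D^{(\Phi)}(q)=\int\frac{{\rm d}b\;{\rm e}^{-\Omega(b,M)}}{{\rm i}\beta\cosh b}.
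\end{align}
The contours run from $0$ to ${\rm i}\infty$, just to the right of the
imaginary axis. Here $\sigma_3=\frac{\rm i}{2}(\gamma\varphi\gamma)$, so that
$\sigma_3^2=1$, and
\begin{align*}
\Omega(a,m)&=[a(m^2-q_\|^2)+q_\perp^2\tanh a]/\beta,\\
\Pi_{\mu\nu}&=(\tilde\varphi\tilde\varphi)_{\mu\nu}
-(\varphi\varphi)_{\mu\nu}\cosh2b+{\rm i}\varphi_{\mu\nu}\sinh2b.
\end{align*}
With $\lambda=m^2/M^2$ and $g^2=4\sqrt2\,G_{\rm F}M^2$, the self-energy is
\begin{equation}
\Sigma=-\frac{{\rm i}g^2}{2}\int\!\frac{{\rm d}^4q}{(2\pi)^4}\,
P_R\left[\gamma^\mu S(q)\gamma^\nu G_{\nu\mu}(q-p)
+\lambda\,S(q)D^{(\Phi)}(q-p)\right]P_L .
\end{equation}

The projectors remove the mass term in the numerator of (\ref{eq:S}). The other
two terms are contracted by means of
\[
\gamma^\mu(q\gamma)_\|{\rm e}^{\sigma_3a}\gamma^\nu\Pi_{\nu\mu}
=-2(q\gamma)_\|{\rm e}^{-\sigma_3(a+2b)},\qquad
\gamma^\mu(q\gamma)_\perp\gamma^\nu\Pi_{\nu\mu}=-2(q\gamma)_\perp .
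\]
Put $z=a+b$. The Gaussian integration over $q$ produces the factor
${\rm i}\beta^2\cosh a\cosh b/(16\pi^2z\sinh z)$. It replaces $q_\|$ by
$p_\|b/z$ and $q_\perp/\cosh a$ by $p_\perp\sinh b/\sinh z$. Taking the trace in
(\ref{eq:def}) at $p_\|^2=p_\perp^2$, we find
\begin{equation}
{\cal M}=\frac{g^2p_\perp^2}{8\pi^2}\int{\rm d}a\,{\rm d}b\;H(a,b)\,
{\rm e}^{-ra-Ab+\rho f(a,b)},
\label{eq:M}
\end{equation}
where $r=m^2/\beta$, $A=M^2/\beta$, $\rho=p_\perp^2/\beta$, and
\begin{align}
f&=\frac{ab}{z}-\frac{\sinh a\sinh b}{\sinh z},\\
H&=\frac{1}{z\sinh z}\left\{\frac bz\Bigl[\cosh(a+2b)
+\frac\lambda2\cosh a\Bigr]
-\Bigl(1+\frac\lambda2\Bigr)\frac{\sinh b}{\sinh z}\right\}.
\label{eq:H}
\end{align}
This exact one-loop representation is equivalent to those of
Refs.~\cite{EF,EL}, where it was expanded for weak fields.

\section{The decay $\nu\to\ell^-W^+$ at arbitrary $B/B_e$}
\label{sec:stable}

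The imaginary part of (\ref{eq:M}) has a peak at each Landau
threshold~\cite{KOS}. The $W$ levels are spaced by $2\beta$ in $M^2$, far less
than the natural line width $M\Gamma$, so only an average over them is
observable. We average over $A$, at fixed couplings $g$ and $\lambda$, with a
kernel whose Fourier transform $\phi(\tau)$ is smooth and even, has
$\phi(0)=1$, and vanishes for $|\tau|\ge\pi/2$. The kernel covers a few levels,
and the limit found below does not depend on its shape.

The averaging inserts $\phi(\tau)$ into (\ref{eq:M}) at $b={\rm i}\tau$. At fixed
$\tau$ the integrand is analytic for ${\rm Re}\,a>0$, while $f$ is bounded and
$H=O(|a|^{-2})$ at large $|a|$. The $a$ contour can thus be turned onto the real
axis. Changing the sign of $\tau$ conjugates the integrand, and so
\begin{equation}
w=\frac{g^2p_\perp^2}{16\pi^2E}\int_{-\pi/2}^{\pi/2}\!{\rm d}\tau\,\phi(\tau)\,
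{\rm e}^{-{\rm i}A\tau}\int_0^\infty\!{\rm d}a\;{\rm e}^{-ra}H(a,{\rm i}\tau)
\left[{\rm e}^{\rho f(a,{\rm i}\tau)}-1\right].
\label{eq:avg}
\end{equation}
We have subtracted the value of the integral at $\rho=0$. The corresponding
term of (\ref{eq:M}) converges on the real $a,b$ axes for $A>1$ and is real
there. Its averaged imaginary part therefore falls faster than any power of
$1/A$.

Let $L(a)=\coth a-1/a$. For $a>0$, $b={\rm i}\tau$, $|\tau|\le\pi/2$ and
$\lambda\le1$ we have, with a numerical constant $C$,
\begin{equation}
{\rm Re}\,f\le0,\qquad |f|\le C\tau^2\min(a,1),\qquad
|H|\le\frac{C|\tau|}{a(1+a)}.
\label{eq:bounds}
\end{equation}
For the first bound, write $f=(1/a+1/b)^{-1}-(\coth a+\coth b)^{-1}$, whence
\[
{\rm Re}\,f=\frac{1}{1/a+a/\tau^2}-\frac{1}{\coth a+\tanh a\cot^2\tau}.
\]
The first denominator is the larger one, because $\coth a\le1/a+a/3$,
$\tanh a\le a$, and $\tau^{-2}-\cot^2\tau\ge4/\pi^2>1/3$. The second bound
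follows from
\[
f=[L(a)+L(b)]\,\frac{ab}{z}\,\frac{\sinh a\sinh b}{\sinh z},
\]
since $|L(a)+L(b)|\le C\min(|z|,1)$ and $|\sinh z|\ge\sinh a$. For the third,
note that the braces in (\ref{eq:H}) equal $b/z$ times an even analytic function
which vanishes at $a=b=0$. This function is $O(|z|^2)$ for $a\le1$ and
$O(\cosh a)$ for $a\ge1$.

Now introduce
\begin{equation}
\epsilon=\frac{\sqrt\beta}{2p_\perp},\qquad
\kappa=\epsilon A=\frac{M^2}{2p_\perp\sqrt\beta}=\eta^{-1/2},\qquad
\tau=\epsilon t,
\end{equation}
and let $\epsilon\to0$ at fixed $\kappa$ and $r$, so that $\lambda\to0$ as well.
Then $\rho f\to-t^2L(a)/4$ and $H/\epsilon\to{\rm i}t\,h(a)$, where
\begin{equation}
h(a)=\frac{\sinh a\cosh a-a}{a^2\sinh^2a}.
\end{equation}
By (\ref{eq:bounds}),
$|H({\rm e}^{\rho f}-1)|/\epsilon\le C'|t|^3/(1+a)^2$ uniformly in $\epsilon$.
Integrate (\ref{eq:avg}) over $\kappa$ with any smooth weight of compact support
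in $\kappa>0$. The Fourier transform of the weight decreases rapidly in $t$, so
dominated convergence allows the limit to be taken under the integrals. In this
sense,
\[
w=\frac{g^2\beta}{64\pi^2E}\int_0^\infty\!{\rm d}a\,h(a)\,{\rm e}^{-ra}
\int_{-\infty}^\infty\!{\rm d}t\;{\rm i}t\,{\rm e}^{-{\rm i}\kappa t}
\left[{\rm e}^{-t^2L/4}-1\right].
\]
For $\kappa>0$ the inner integral equals
$4\sqrt\pi\,\kappa L^{-3/2}{\rm e}^{-\kappa^2/L}$. The width becomes
\begin{equation}
w(\nu\to\ell^-W^+)=w_\infty F(\kappa,r),
\label{eq:stable}
\end{equation}
\begin{equation}
F(\kappa,r)=\frac{3\kappa^3}{\sqrt\pi}\int_0^\infty\!{\rm d}a\,
\frac{h(a)}{L(a)^{3/2}}\exp\left[-ra-\frac{\kappa^2}{L(a)}\right].
\label{eq:F}
\end{equation}

Both earlier formulas are limits of (\ref{eq:F}). At $r=0$, substituting
$L=(a-\tanh a)/(a\tanh a)$ gives the integral of Ref.~\cite{KMS}, with
$F=3\Phi(\eta)/\sqrt{\pi\eta}$. For $r\to\infty$ at fixed
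$2\kappa\sqrt r=1/\xi$, only small $a$ contribute. There $h\simeq2/(3a)$ and
$L\simeq a/3$, and the integral reduces to the Bessel function $K_{3/2}$, which
gives (\ref{eq:EL}). The same approximation shows that $F\to1$ as $\kappa\to0$.

For $\kappa\to\infty$ at fixed $r$, large $a$ dominate. Using
$1/L\simeq1+1/(a-1)$ and $hL^{-3/2}\simeq(a-1)^{-2}$, we get
\begin{equation}
F\simeq\frac{3\kappa}{\sqrt\pi}\,{\rm e}^{-\kappa^2}\times
{\rm e}^{-r}\,\frac1\xi\,K_1\!\Bigl(\frac1\xi\Bigr).
\label{eq:tail}
\end{equation}
The leading exponent agrees with Refs.~\cite{KMS,Satunin}. The factor after the
multiplication sign shows that $B\gg B_e$ alone does not justify setting $m=0$.
One also needs $\xi\gg1$.

\section{Absorption through a virtual $W$ boson}
\label{sec:virtual}

In the decay just considered the lepton is slow: its share of the momentum is
$|b/z|\ll1$. We now take any process $\nu\to\ell^-X$ with a slow lepton and a
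system $X$ of fast particles. The slow line will be separated as in the
quasi-real electron method~\cite{BFK} and the collinear expansion of parton
theory~\cite{EFP}. A related description of $W$ production in nuclear fields
through the Glashow resonance~\cite{Glashow} was proposed in
Ref.~\cite{Alikhanov}. In our case the slow line is kept to all orders in the
field.

The product $Ew$ is invariant under boosts along the field, so we evaluate it
for $p=(p_\perp,p_\perp,0,0)$. The sum over final states can be written as
\begin{equation}
2Ew=\int\frac{{\rm d}^4q}{(2\pi)^4}\,{\rm Tr}\,[S^{(+)}(q)\,T(p,q)].
\label{eq:cut}
\end{equation}
Here $S^{(+)}$ is the Fourier transform of the translation-invariant part of
$\sum\psi(x)\bar\psi(x')$, summed over the lepton states in the field. The
matrix $T$ is defined likewise from the rest of the amplitude and its conjugate,
summed over $X$. The Schwinger phases of the two factors cancel, because the
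final state is neutral.

Define $k=q_1-q_0$. The squared mass of $X$ is $s=(p-q)^2=2p_\perp k+q^2$. A free
lepton has $k<0$, which forbids the process in vacuum. In the field, $q_1$ is
spread and $k>0$ becomes possible. For $X=W$ one has $k=\kappa\sqrt\beta$, and
Eq.~(\ref{eq:F}) shows that the lepton proper time obeys $a\gtrsim k^2/\beta$.
The Gaussian in (\ref{eq:S}) then limits $q_2^2$, $q_3^2$ and $|q^2|$ to the order
of
\begin{equation}
Q^2=m^2+k^2+\beta^2/k^2 .
\end{equation}
This scale is a property of $S^{(+)}$ and is the same for every $X$.

The lines of $T$ carry invariants of order $s$ or $M^2$, and $T$ is gauge
invariant and Lorentz covariant. For $s\lesssim M^2$, its expansion in the
lepton virtuality, the lepton mass and the field therefore proceeds in the
scalars
\begin{equation}
\frac{q^2}{s},\quad\frac{m^2}{s},\quad\frac{\beta(p\varphi q)}{s^2},\quad
\frac{\beta(p\tilde\varphi q)}{s^2},\quad\frac{\beta^2p_\perp^2}{s^3},\quad
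\frac{\beta^2}{s^2}.
\end{equation}
We have $|(p\varphi q)|=p_\perp|q_2|$, $|(p\tilde\varphi q)|=p_\perp|q_3|$,
$\beta p_\perp/s\simeq\beta/2k<Q$ and $\beta<Q^2$. Hence each scalar is at most
of order
\begin{equation}
\delta=\frac{Q^2}{s}=\frac{m^2}{s}+\frac{s}{4p_\perp^2}
+\frac{4(\beta p_\perp)^2}{s^3}.
\label{eq:delta}
\end{equation}
The Dirac structures are ordered in the same way. In the trace (\ref{eq:cut}),
$(p\gamma)$ contributes $O(s)$. The structures $(q\gamma)$,
$\beta(p\varphi\gamma)/s$, $\beta(p\tilde\varphi\gamma)/s$ and the
chirality-flip terms contribute $O(Q^2)$. For $s>M^2$ it is enough to replace
$\delta$ by $Q^2/M^2$. Inside the resonance peak, $Q^2$ must be compared with
$M\Gamma$.

For $\delta\ll1$, $T$ thus reduces to its vacuum value for an incoming massless
antilepton with momentum $\frac k2(1,-1,0,0)$. By crossing,
\begin{equation}
T\simeq2(p\gamma)\,[\sigma(s)+\gamma_5\,\Delta\sigma(s)],\qquad s=2p_\perp k,
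\end{equation}
where $\sigma$ is the spin-averaged vacuum cross section of $\nu\ell^+\to X$,
and $\Delta\sigma$ is its helicity-dependent part. The latter drops out of
(\ref{eq:cut}), since the reflection $x_3\to-x_3$ preserves ${\bf B}$ and
${\bf p}$ but reverses helicity. We arrive at
\begin{align}
w&=\frac{p_\perp}{E}\int{\rm d}k\;n(k)\,\sigma(2p_\perp k),\label{eq:fact}\\
n(k)&=\frac{1}{p_\perp}\int\frac{{\rm d}^4q}{(2\pi)^4}\,\delta(k+q_0-q_1)\,
{\rm Tr}\,[(p\gamma)S^{(+)}(q)].\label{eq:n}
\end{align}
The magnetized vacuum acts as a gas of antileptons with the density $n(k)$. It
contains leptons with the same density, as follows from charge conjugation
combined with a rotation by $\pi$ about ${\bf p}$.

Since $n(k)$ does not depend on $X$, it can be read off from the stable $W$
boson, for which $\sigma=2\sqrt2\,\pi G_{\rm F}M^2\delta(s-M^2)$. Comparison
with (\ref{eq:stable}) gives
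\begin{equation}
n(k)=\frac{\beta^2}{12\pi^2k^2}\,F\Bigl(\frac{k}{\sqrt\beta},r\Bigr).
\label{eq:nF}
\end{equation}
The normalization can be checked independently. The lowest Landau level has
$S^{(+)}=2\pi\delta(q_\|^2-m^2)\theta(q_0)\,{\rm e}^{-q_\perp^2/\beta}
[(q\gamma)_\|+m](1+\sigma_3)$, and its contribution to (\ref{eq:n}) is
\[
\frac{\sqrt\beta}{4\pi^{5/2}}\int{\rm d}q_3\,
\exp\left[-\frac{\bigl(k+\sqrt{m^2+q_3^2}\bigr)^2}{\beta}\right]
\simeq\frac{m\sqrt\beta}{2\pi^{5/2}}\,{\rm e}^{-(k^2+m^2)/\beta}
K_1\Bigl(\frac{2km}{\beta}\Bigr)
\]
at large $k$. This coincides with (\ref{eq:nF}) and (\ref{eq:tail}).

Our main result is the distribution over the squared mass of $X$,
\begin{equation}
\boxed{\;\frac{{\rm d}w}{{\rm d}s}=\frac{(\beta p_\perp)^2}{6\pi^2E}\,
\frac{\sigma(s)}{s^2}\,F_\ell(s),\qquad
F_\ell(s)\equiv F\Bigl(\frac{s}{2p_\perp\sqrt\beta},\frac{m_\ell^2}{\beta}\Bigr).\;}
\label{eq:main}
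\end{equation}
It holds for any $B/B_e$ when
$m^2,(\beta p_\perp)^{2/3}\ll s\ll p_\perp^2$. Far in the tail of $F_\ell$, the
relative error is enhanced by the size of the exponent.

Take $\nu_e\to e^-W^*$, with $W^*$ decaying into $N$ light fermion doublets
other than $e^+\nu_e$. In these channels the electron neutrino disappears. The
cross section is
\begin{equation}
\sigma=\frac{NG_{\rm F}^2s}{3\pi}\,|D(s)|^2,\qquad
D(s)=\frac{M^2}{M^2-s-{\rm i}s\Gamma/M}.
\end{equation}
The probability of absorption with $s>s_1\gg(\beta p_\perp)^{2/3}$ is therefore
\begin{equation}
w(s>s_1)=Nw_0\int_{s_1}^\infty\frac{{\rm d}s}{s}\,|D(s)|^2F_e(s),\qquad
w_0=\frac{G_{\rm F}^2(\beta p_\perp)^2}{18\pi^3E}.
\label{eq:abs}
\end{equation}
For $s_1\ll M^2$, an expansion in $\Gamma/M$ gives
\begin{equation}
w(s>s_1)=Nw_0\left[\frac{\pi M}{\Gamma}\,F_e(M^2)
+{\rm Pf}\!\int_{s_1}^\infty\frac{{\rm d}s}{s}\,\frac{M^4F_e(s)}{(s-M^2)^2}
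+O\Bigl(\frac\Gamma M\Bigr)\right],
\label{eq:split}
\end{equation}
where Pf denotes the Hadamard finite part. With
$\Gamma=9G_{\rm F}M^3/(6\sqrt2\,\pi)$, the first term is (\ref{eq:stable})
multiplied by the branching ratio $N/9$. It becomes exponentially small when
$M^2\gg\min(p_\perp\sqrt\beta,\beta p_\perp/m)$. The second term does not, and in
that limit its integral tends to
\begin{equation}
J_\ell(s_1)=\int_{s_1}^\infty\frac{{\rm d}s}{s}\,F_\ell(s),\qquad \ell=e.
\end{equation}
Consequently, the stable-$W$ formulas describe the absorption only when
$F_e(M^2)\gg J_e\Gamma/(\pi M)\simeq0.01\,J_e$. Their far exponential tail is
hidden by a term proportional to $B^2E$ times a logarithm.

\section{Total leptonic probabilities and the mean free path}
\label{sec:total}

We first evaluate $J_\ell$. The Mellin transform of (\ref{eq:F}) is
\[
\int_0^\infty{\rm d}\kappa\,\kappa^{j-1}F
=\frac{3}{2\sqrt\pi}\,\Gamma\Bigl(\frac{3+j}{2}\Bigr)
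\int_0^\infty{\rm d}a\,h\,L^{j/2}{\rm e}^{-ra}.
\]
Add and subtract the small-$a$ form $\frac{2}{3a}(a/3)^{j/2}$ of $hL^{j/2}$. As
$j\to0$, the right-hand side becomes
$1/j+1-\gamma_{\rm E}-\frac12\ln(12r)+\frac34R(r)+O(j)$, where
$R(r)=\int_0^\infty{\rm d}a\,[h-2/(3a)]\,{\rm e}^{-ra}$. Hence, for
$s_1\ll\min(p_\perp\sqrt\beta,\beta p_\perp/m)$,
\begin{equation}
J_\ell(s_1)=\ln\frac{\beta p_\perp}{\sqrt3\,m\,s_1}+1-\gamma_{\rm E}
+\frac34R(r).
\label{eq:J}
\end{equation}
To compute $R$, write $h=a^{-2}\coth a-a^{-1}\sinh^{-2}a$, insert a factor
$a^j$, and expand in ${\rm e}^{-2a}$. Analytic continuation in $j$ gives, in terms
of the Hurwitz zeta function,
\begin{align*}
\int_0^\infty{\rm d}a\,a^jh\,{\rm e}^{-ra}
={}&\Gamma(j-1)\left[2^{2-j}\zeta(j-1,\tfrac r2)-r^{1-j}\right]\\
&-2^{2-j}\,\Gamma(j)\left[\zeta(j-1,\tfrac r2)
-\tfrac r2\,\zeta(j,\tfrac r2)\right].
\end{align*}
Subtracting $\frac23\Gamma(j)r^{-j}$ and letting $j\to0$, we obtain
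\begin{equation}
R(r)=\frac{r^2}{2}+\frac13-8\zeta'\Bigl(-1,\frac r2\Bigr)
+\Bigl(\frac23-r\Bigr)\ln\frac r2+2r\ln\frac{\Gamma(r/2)}{\sqrt{2\pi}},
\label{eq:R}
\end{equation}
the prime referring to the first argument. The same integral determines the
Heisenberg--Euler vacuum magnetization. Its limits are $R\simeq-4/(45r^2)$ for
$r\gg1$ and $R\simeq\frac23\ln(r/2)+1.657$ for $r\ll1$.

Consider now the total probability of $\nu_e\to\nu_ee^-e^+$, in which either
charged lepton may be slow. A slow neutrino gives no such contribution, since
its $n(k)$ vanishes for $k>0$. A second slow particle costs a power of its
energy fraction. In the region (\ref{eq:region}) we can choose $s_*$ such that
\[
(\beta p_\perp)^{2/3}\ll s_*\ll\min(M^2,\ p_\perp\sqrt\beta,\ \beta p_\perp/m).
\]
Above $s_*$, Eq.~(\ref{eq:main}) applies with
$\sigma=\sigma_{\nu e^-}+\sigma_{\nu e^+}$. These tree-level cross sections, with
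the full $W$ and $Z$ propagators, are listed in Ref.~\cite{Gandhi}. For
$s\ll M^2$ their sum is $2G_{\rm F}^2(g_V^2+g_A^2)s/(3\pi)$, so that
${\rm d}w=2(g_V^2+g_A^2)w_0\,{\rm d}s/s$ near $s_*$.

In the remaining part of the phase space, the invariants lie between
$(\beta p_\perp)^{2/3}$ and $s_*$. There the interaction is local, the masses are
negligible, and the field enters only through $\beta p_\perp$. This part is
therefore independent of $B/B_e$ at fixed $\beta p_\perp$. Since the total cannot
depend on $s_*$, dimensional analysis fixes it to be
$2(g_V^2+g_A^2)w_0\ln(s_*/s_0)$, where $s_0=c\,(\beta p_\perp)^{2/3}$ and $c$ is a
pure number. Adding the two parts, we find
\begin{equation}
w(\nu_e\to\nu_ee^-e^+)=\frac{(\beta p_\perp)^2}{6\pi^2E}\int_{s_0}^\infty
\frac{{\rm d}s}{s^2}\left[\sigma_{\nu e^-}(s)+\sigma_{\nu e^+}(s)\right]F_e(s).
\label{eq:ee}
\end{equation}

The number $c$ is determined by the weak-field local limit. In that limit
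(\ref{eq:ee}) equals $2(g_V^2+g_A^2)w_0J_e(s_0)$ with $R=0$. By (\ref{eq:J}), this
reproduces the logarithm in (\ref{eq:KM}) together with its coefficient, which
is a second independent check of the factorization. Equating the constants gives
\begin{equation}
s_0=3^{-1/3}\exp\Bigl(\frac{101}{72}-\frac23\gamma_{\rm E}\Bigr)
(\beta p_\perp)^{2/3}\simeq1.92\,(\beta p_\perp)^{2/3}.
\label{eq:s0}
\end{equation}

The same $s_0$ serves for $\nu_e\to e^-\mu^+\nu_\mu$ when
$\beta p_\perp\gg m_\mu^3$. Indeed, a Fierz transformation turns its local
massless amplitude into the previous one with $g_V=g_A=1$. The slow $\mu^+$
enters with
$\sigma(\nu_e\mu^-\to e^-\nu_\mu)=G_{\rm F}^2sM^2/[\pi(M^2+s)]$, and thus
\begin{equation}
w(\nu_e\to e^-\mu^+\nu_\mu)=w_0\int_{s_0}^\infty\frac{{\rm d}s}{s}
\left[|D(s)|^2F_e(s)+\frac{3M^2}{M^2+s}\,F_\mu(s)\right].
\label{eq:emu}
\end{equation}
Interchanging $F_e$ and $F_\mu$ gives the probability of
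$\nu_\mu\to\mu^-e^+\nu_e$. Equations (\ref{eq:ee}) and (\ref{eq:emu}) hold below,
at and above the resonance. Up to logarithms, their relative corrections are of
order $s_0/M^2$ and $(m_\ell^2+\beta)/s_0$.

Well below the resonance they become
\begin{gather}
w(\nu_e\to\nu_ee^-e^+)=\tfrac23(g_V^2+g_A^2)\,w_0\Lambda_e,\qquad
w(\nu_e\to e^-\mu^+\nu_\mu)=w_0\bigl(\tfrac13\Lambda_e+\Lambda_\mu\bigr),
\label{eq:low}\\
\Lambda_\ell=3J_\ell(s_0)=\ln\frac{\beta p_\perp}{m_\ell^3}-\frac12\ln3
-\gamma_{\rm E}-\frac{29}{24}+\frac94R\Bigl(\frac{m_\ell^2}{\beta}\Bigr).
\label{eq:Lambda}
\end{gather}
The last term is absent from (\ref{eq:KM}), and it does not decrease with
energy. For $B\gg B_e$ it removes the electron mass altogether, leaving
$\Lambda_e\simeq\ln(p_\perp/\sqrt\beta)+0.353$.

These formulas can be applied to the two examples of Ref.~\cite{KMS}. There the
cutoff $E_c$ is the energy at which the mean free path $d=1/w$ equals 1~km for
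$\theta=\pi/2$. In (\ref{eq:abs}) we take $s_1=100$~GeV$^2$ and $N=8$, neglecting
the $\tau$ and quark masses and the QCD corrections. Since $|D|^2\ge1$ up to
$s\simeq2M^2$, beyond which $F_e$ is negligible in both examples, the absorption
probability is at least about $8w_0J_e(s_1)$.

i) For $B=0.1B_e$, the stable-$W$ cutoff is $4\times10^{16}$~eV. At this energy
$1/w_0\simeq30$~km and $J_e(s_1)\simeq2.9$, so virtual $W$ bosons with $s>s_1$
alone give $d\simeq1.3$~km. They are about as important as the real ones.

ii) For $B=10B_e$, the stable-$W$ cutoff is $6\times10^{14}$~eV. At this energy
$\kappa\simeq3.3$ and $1/\xi\simeq2.1$. Equation~(\ref{eq:KMS}) gives
$d\simeq2$~km, and the electron mass makes this about four times longer,
according to (\ref{eq:tail}). However, $1/w_0\simeq200$~m, $R(0.1)\simeq-0.66$
and $J_e(s_1)\simeq2.8$, so that the actual absorption length is
\begin{equation}
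d\lesssim9~{\rm m}.
\end{equation}
The cutoff therefore lies much lower. At $E=2\times10^{13}$~eV,
Eq.~(\ref{eq:Lambda}) gives $\Lambda_e\simeq16.0$ and $\Lambda_\mu\simeq1.5$, and
the muon channel in (\ref{eq:low}) alone yields $d\simeq0.9$~km. Here
$m_\mu^2/s_0\simeq0.04$, so we keep one significant digit. Further channels can
only shorten $d$, and hence
\begin{equation}
E_c\lesssim2\times10^{13}~{\rm eV}.
\end{equation}
Pair creation (\ref{eq:KM}) has a similar path length at this energy, but it
leaves an electron neutrino in the final state.

We have not calculated the hadronic channels with small invariant mass or with a
slow hadron, which depend on strong interactions. This is why the last two
estimates are upper limits. They already show that the absorption length at the
stable-$W$ cutoff of a magnetar field is overestimated by more than two orders of
magnitude when the $W$ width is ignored, and the cutoff energy itself by a factor
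of about thirty or more.

\end{document}
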